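\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
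\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\title{A Brauer--Fowler theorem for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a modular category with an action of a group of prime order $p$, let
$\Delta$ be the sum of the squared Frobenius--Perron dimensions of the fixed
simple objects. The centralizer of these objects is shown to be an integral
subcategory whose index is bounded in terms of $\Delta$ alone. It is pointed if
$p=2$, and nilpotent if $p=3$ or if it is weakly group-theoretical. For $p=2$,
every simple object has dimension at most $\Delta$. As an application, the
classical theorems on fixed-point-free automorphisms of orders $2$ and $3$ are
extended to all fusion categories, and Thompson's theorem is extended to weakly
group-theoretical ones.
\end{abstract}
\maketitle

\section{Introduction}

Brauer and Fowler \cite{BF} proved that the order of a finite simple group is
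bounded in terms of the order of the centralizer of an involution. Theirs is one
of several theorems in which the fixed points of a single automorphism control a
whole group. Let $G$ be a finite group with an automorphism of prime order $p$.
If only the identity is fixed, then $G$ is abelian for $p=2$, nilpotent for
$p=3$ \cite{Bu}, and, by a theorem of Thompson \cite{Th}, nilpotent for every
$p$. If $m$ elements are fixed, then $G$ has a nilpotent subgroup whose index is
bounded in terms of $p$ and $m$. This follows from \cite{Fo,HM} and the
classification of finite simple groups.

For a modular category $\C$ with a symmetry $\sigma$ of order $p$, the fixed
simple objects take the place of the centralizer. Their number is the number of
types of $\sigma$-defects \cite{BBCW} or, for a vertex operator algebra, of
irreducible twisted modules \cite{DLM}. The question is whether they control
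$\C$. The finiteness theorems of \cite{BNRW,JMNR} assume a bound on the number
of all simple objects, and we know of no earlier structure theorem that assumes
a bound on the fixed ones only. We answer the question for $p=2$ and $p=3$, and
for all $p$ when $\C$ is weakly group-theoretical (see Theorem \ref{main}). Let
$\Delta=\sum\FP(b)^2$, summed over the fixed simple objects $b$. The objects that
braid trivially with all such $b$ form a subcategory of index bounded in terms
of $\Delta$. It is pointed for $p=2$ and nilpotent in the other cases. In
particular, only finitely many modular categories without nontrivial invertible
objects have a symmetry of order $2$ or $3$ with $\Delta$ below a given bound.

The closest earlier work is by Schopieray \cite{Sc}, who began the study of how
the theorems on fixed-point-free automorphisms extend to fusion rings and
categories. He proved that a fusion ring with such an automorphism of prime
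order is integral, and asked whether it must have a nontrivial invertible basis
element. We treat the automorphisms that come from tensor autoequivalences of
order $p$. For these we show that the Drinfeld center is pointed if $p=2$, and
nilpotent if $p=3$ or the category is weakly group-theoretical (Theorem
\ref{fpf}). So his question has a positive answer in these cases. For $p\ge5$
we have not been able to remove the weakly group-theoretical hypothesis from
either theorem. It is needed only for integral categories, and whether it always
holds for those is part of Question 2 of \cite{ENO2}.

Our method is to induce objects of the crossed product
$\C\rtimes\la\sigma\ra$ to its center. The inner products of the induced
objects are sums of $S$-matrix entries over the fixed objects only, as in the
twisted Verlinde formulas of \cite{BFS,DeM,DL}. Combined with the indicator
formulas of Ng and Schauenburg \cite{NS1,NS2}, this forces the twisted
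Frobenius--Schur indicator of an object centralizing the fixed objects to equal
its dimension. That equality is a categorical form of the group identity
$x\sigma(x)\cdots\sigma^{p-1}(x)=1$.

Section 2 fixes notation for fusion categories, and Section 3 collects what we
need on indicators and crossed products. The main theorem is stated and proved
in Section 4. Section 5 applies it to fixed-point-free autoequivalences and to
vertex operator algebras.

\section{Basics}

All categories are over $\mathbb{C}$, and our general references are
\cite{EGNO,DGNO}. For a fusion category $\C$, we write $\Irr(\C)$ for the set of
isomorphism classes of simple objects. We use the same letter for an object and
its class in the Grothendieck ring $K(\C)$. The Hermitian form on
$K(\C)\otimes\mathbb{C}$ with orthonormal basis $\Irr(\C)$ is denoted by
$\la\ ,\ \ra$, so that $\la x,y\ra=\dim\Hom(x,y)$ for objects $x,y$.

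The invertible objects generate the subcategory $\C_{\pt}$, and $\C$ is
\emph{pointed} if $\C=\C_{\pt}$. The objects $x\otimes x^*$ with $x$ simple
generate the \emph{adjoint subcategory} $\C_{\ad}$. It is the trivial component
of the grading by the universal grading group $U(\C)$. The category is
\emph{nilpotent} if the sequence $\C,\ \C_{\ad},\ (\C_{\ad})_{\ad},\dots$
reaches $\Vect$ \cite{GN}, and \emph{weakly group-theoretical} if it is Morita
equivalent to a nilpotent one \cite{ENO2}. The \emph{index} of a fusion
subcategory $\D\subset\C$ is $\FP(\C)/\FP(\D)$.

If $\C$ is spherical, $d_x$ denotes the dimension of $x$. For simple $x$ it is a
nonzero real number, and $\dim\C=\sum_{x\in\Irr(\C)}d_x^2$. The category is
\emph{integral} if $\FP(x)\in\Z$ for all $x$. An integral category has a unique
spherical structure with $d_x=\FP(x)$, and tensor equivalences preserve it
\cite[Section 8]{ENO1}. We use it whenever no other is given.

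For a fusion subcategory $\D$ of a braided fusion category, the
\emph{centralizer} $\D'$ consists of the objects whose double braiding with
every object of $\D$ is the identity. The \emph{M\"uger center} of $\D$ is
$\D\cap\D'$. A symmetric fusion category is \emph{Tannakian} if it is braided
equivalent to $\Rep(G)$ for a finite group $G$. This holds exactly when its
twist $\theta$, for the spherical structure with positive dimensions, is
trivial.

The next facts are standard (see \cite[Chapter 8]{EGNO} and
\cite[Section 3]{DGNO}). For the unnormalized $S$-matrix $(s_{xy})$ we use the
convention of \cite{NS2}. It is symmetric, and $s_{x\one}=d_x$.

\begin{proposition}\label{modular}
Let $\C$ be a modular category, and put $\chi_y(x)=s_{xy}/d_y$ for
$x,y\in\Irr(\C)$.\\
(1) The $\chi_y$ are distinct, and they are all the ring homomorphisms
$K(\C)\to\mathbb{C}$. They satisfy $\chi_y(x^*)=\overline{\chi_y(x)}$ and
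\begin{equation}\label{orth}
\sum_{x\in\Irr(\C)}\chi_y(x)\overline{\chi_z(x)}=\delta_{y,z}\frac{\dim\C}{d_y^2},
\qquad
\la u,v\ra=\sum_{y\in\Irr(\C)}\frac{d_y^2}{\dim\C}\,\overline{\chi_y(u)}\chi_y(v).
\end{equation}
(2) If $x$ and $y$ centralize each other, then $\chi_y(x)=d_x$.\\
(3) For a fusion subcategory $\D$, the index of $\D'$ is $\FP(\D)$, and
$\D''=\D$. Moreover, $(\C_{\pt})'=\C_{\ad}$.
\end{proposition}

The first part of the next theorem is Proposition 4.1 of \cite{ENO2}. The second
is a special case of the main theorem of \cite{Na}, by which the core of an
integral weakly group-theoretical braided fusion category is pointed.

\begin{theorem}\label{wgt}
(1) Fusion subcategories, Drinfeld centers and de-equivariantizations of weakly
group-theoretical fusion categories are weakly group-theoretical.\\
(2) An integral weakly group-theoretical braided fusion category is pointed or
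has a Tannakian subcategory other than $\Vect$.
\end{theorem}

From group theory we use the theorem of Hughes, Thompson and Kegel \cite{HT,Ke}.

\begin{theorem}\label{kegel}
Let $N$ be a normal subgroup of prime index $p$ in a finite group. If all
elements of some nontrivial coset of $N$ have order $p$, then $N$ is nilpotent.
\end{theorem}

\section{Indicators and crossed products}\label{sind}

Let $\PP$ be a spherical fusion category. Its Drinfeld center $\cZ(\PP)$ is
modular of dimension $(\dim\PP)^2$ \cite{Mu}, so its normalized $S$-matrix
$S=s/\dim\PP$ is unitary. The forgetful functor $F:\cZ(\PP)\to\PP$ has a
two-sided adjoint $I$, and by Proposition 5.4 of \cite{ENO1},
\begin{equation}\label{FI}
FI(V)\cong\bigoplus_{W\in\Irr(\PP)}W\otimes V\otimes W^*.
\end{equation}
Hence $d_{I(V)}=d_V\dim\PP$. The following formula is due to Ng and Schauenburg
\cite[Section 5]{NS2}. The case $X=\one$ is Theorem 4.1 of \cite{NS1}.

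\begin{theorem}\label{NS}
Let $n\geq1$, $V\in\PP$ and $X\in\Irr(\cZ(\PP))$. There is a linear operator of
finite order on $\Hom(F(X),V^{\otimes n})$ whose trace is
\[
\nu_n^X(V)=\sum_{Y\in\Irr(\cZ(\PP))}S_{XY}\,\theta_Y^n\,\la Y,I(V)\ra .
\]
In particular, $|\nu_n^X(V)|\le\la F(X),V^{\otimes n}\ra$.
\end{theorem}

For $X=\one$ the operator is the cyclic rotation of $\Hom(\one,V^{\otimes n})$.
Its trace is the \emph{Frobenius--Schur indicator}
\begin{equation}\label{nu}
\nu_n(V)=\frac1{\dim\PP}\sum_{Y\in\Irr(\cZ(\PP))}d_Y\,\theta_Y^n\,\la Y,I(V)\ra ,
\end{equation}
which can therefore be computed in any fusion subcategory containing $V$.

Suppose that a finite group $\Gamma$ acts on a fusion category $\C$. By this we
always mean a monoidal functor from $\Gamma$ to the tensor autoequivalences of
$\C$. The \emph{crossed product} $\C\rtimes\Gamma$ is a $\Gamma$-graded fusion
category with simple objects $x\gamma$, where $x\in\Irr(\C)$ and
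$\gamma\in\Gamma$, and with
\[
(x\gamma)\otimes(y\delta)=(x\otimes\gamma(y))\gamma\delta .
\]
We write $\gamma$ for $\one\gamma$. A spherical structure preserved by $\Gamma$
extends to $\C\rtimes\Gamma$ with $d_{x\gamma}=d_x$.

From now on $\la\sigma\ra$ is a group of prime order $p$. A faithful grading of
$\PP$ by $\la\sigma\ra$ gives, through $F$, a faithful grading
$\cZ(\PP)=\bigoplus_j\cZ(\PP)_{\sigma^j}$. A nontrivial character of
$\la\sigma\ra$ defines a half-braiding on $\one$, and thus an invertible object
$\varepsilon\in\cZ(\PP)$ of order $p$ with $d_\varepsilon=\theta_\varepsilon=1$.
Its double braiding with $X\in\cZ(\PP)_{\sigma^j}$ is $\omega^j$, for a fixed
primitive $p$-th root of unity $\omega$. So
\begin{equation}\label{twist}
\theta_{\varepsilon\otimes X}=\omega^j\theta_X .
\end{equation}
For $\PP=\C\rtimes\la\sigma\ra$, the trivial component $\cZ(\PP)_1$ is the
equivariantization $\cZ(\C)^{\la\sigma\ra}$ \cite[Section 3]{GNN}, and tensoring
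with $\varepsilon$ rescales equivariant structures. This gives the following.

\begin{proposition}\label{free}
Let $\PP=\C\rtimes\la\sigma\ra$. The simple objects $X\in\cZ(\PP)_1$ with
$\varepsilon\otimes X\not\cong X$ are the $\sigma$-fixed simple objects of
$\cZ(\C)$, each taken with its $p$ equivariant structures.
\end{proposition}

In $\C\rtimes\la\sigma\ra$ we have
$(a\sigma)^{\otimes p}=a\otimes\sigma(a)\otimes\cdots\otimes\sigma^{p-1}(a)$ and
$\nu_p(\sigma)=1$. The numbers $\nu_p(a\sigma)$ are categorical versions of the
twisted indicators of \cite{KM,SV}. We call an action of $\la\sigma\ra$ on an
integral fusion category $\D$ \emph{splitting} if
\[
\nu_p(a\sigma)=\FP(a)\quad\text{for all }a\in\Irr(\D).
\]
This property passes to $\sigma$-stable fusion subcategories. By Theorem
\ref{NS} it implies
\begin{equation}\label{lower}
\la\one,\,a\,\sigma(a)\cdots\sigma^{p-1}(a)\ra\ \ge\ \FP(a).
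\end{equation}

\section{A Brauer--Fowler theorem for modular categories}

In this section $\C$ is a modular category on which $\la\sigma\ra$ acts by
braided autoequivalences preserving the spherical structure. No unitarity is
assumed. Put
\[
\Fix(\sigma)=\{b\in\Irr(\C)\mid\sigma(b)\cong b\},\qquad
\Delta=\sum_{b\in\Fix(\sigma)}\FP(b)^2,
\]
and let $\F$ be the fusion subcategory generated by $\Fix(\sigma)$. Let
$\kappa(\Delta)$ be the number of algebraic integers of degree at most
$\lfloor\Delta\rfloor!$ all of whose conjugates have absolute value at most
$\Delta$. This number is finite, since the minimal polynomials have bounded
degrees and coefficients. Set $f(\Delta)=\Delta^{2\kappa(\Delta)}$.

\begin{theorem}\label{main}
Let $\C$, $\sigma$, $\Delta$ and $\F$ be as above.\\
(1) The centralizer $\F'$ is integral, and its index in $\C$ is at most
$f(\Delta)$.\\
(2) If $p=2$, then $\F'$ is pointed. Hence $\C_{\ad}\subset\F$, and $\C_{\pt}$
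has index at most $f(\Delta)$. Moreover, $\FP(a)\le\Delta$ for every
$a\in\Irr(\C)$.\\
(3) If $p=3$, then $\F'$ is nilpotent.\\
(4) For any $p$, if $\F'$ is weakly group-theoretical, then it is nilpotent.
\end{theorem}

The hypothesis of (4) holds whenever $\C$ is weakly group-theoretical. The
ingredients are prepared in three subsections and put together in the fourth.

\subsection{The subcategory generated by the fixed objects}

Since $\sigma$ preserves the $S$-matrix, $\chi_y\circ\sigma=\chi_{\sigma^{-1}(y)}$.
Thus
\begin{equation}\label{fix}
y\in\Fix(\sigma)\iff\chi_y\circ\sigma=\chi_y .
\end{equation}
Two consequences will be used. First, $\FP$ is a $\sigma$-invariant ring
homomorphism, so $\FP=\chi_o$ for some $o\in\Fix(\sigma)$. Second,
$\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$ acts on $\Irr(\C)$ by
$\tau\circ\chi_y=\chi_{\tau(y)}$, and this action preserves $\Fix(\sigma)$.

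\begin{proposition}\label{bounded}
$\FP(\F)\le f(\Delta)$.
\end{proposition}

\begin{proof}
Let $m=|\Fix(\sigma)|$ and $\Phi=\sum_{b\in\Fix(\sigma)}b$. Then $m\le\Delta$
and $\FP(\Phi)\le\Delta$. The subgroup $H$ of the Galois group that fixes
$\Fix(\sigma)$ pointwise has index at most $m!$. It fixes every value of
$\chi_b$ for $b\in\Fix(\sigma)$, and in particular every dimension
$d_x=\chi_{\one}(x)$. By the symmetry of $s$, for every $a\in\Irr(\C)$,
\[
\chi_a(\Phi)=\sum_{b\in\Fix(\sigma)}\frac{d_b}{d_a}\,\chi_b(a).
\]
So $\chi_a(\Phi)$ is fixed by $H$ and has degree at most $m!$. It is also an
eigenvalue of multiplication by $\Phi$, which is an integer matrix of spectral
radius $\FP(\Phi)$. Hence it is an algebraic integer whose conjugates have
absolute value at most $\Delta$. The number $k$ of distinct values
$\chi_a(\Phi)$ is therefore at most $\kappa(\Delta)$.

We finish with the Burnside--Brauer argument (cf.\ \cite{Bur}). By Proposition
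\ref{modular}(1), $\Phi$ satisfies a monic polynomial of degree $k$. So every
power of $\Phi$ is a linear combination of $1,\Phi,\dots,\Phi^{k-1}$. As $\Phi$
contains $\one$, every simple object of $\F$ occurs in $\Phi^{k-1}$. Thus
$\FP(\F)\le\FP(\Phi)^{2k-2}\le f(\Delta)$.
\end{proof}

\subsection{Twisted indicators}

Let $\PP=\C\rtimes\la\sigma\ra$, and let $I:\PP\to\cZ(\PP)$ be the induction
functor. We start with the form of the twisted Verlinde formula that we need.

\begin{proposition}\label{verlinde}
For $a,a'\in K(\C)\otimes\mathbb{C}$,
\[
\la I(a\sigma),I(a'\sigma)\ra=p\sum_{b\in\Fix(\sigma)}\overline{\chi_b(a)}\,\chi_b(a').
\]
\end{proposition}

\begin{proof}
For $W=x\sigma^j$ we have
$W(a'\sigma)W^*=\bigl(x\,\sigma^j(a')\,\sigma(x^*)\bigr)\sigma$. Since $K(\C)$
is commutative, adjunction and \eqref{FI} give
\[
\la I(a\sigma),I(a'\sigma)\ra=\sum_{j=0}^{p-1}\la a,\sigma^j(a')\,\Omega\ra,
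\qquad\Omega=\sum_{x\in\Irr(\C)}x\,\sigma(x^*).
\]
By the first relation in \eqref{orth}, the number
$\chi_y(\Omega)=\sum_x\chi_y(x)\overline{\chi_{\sigma^{-1}(y)}(x)}$ equals
$\dim\C/d_y^2$ if $y\in\Fix(\sigma)$, and is zero otherwise. The second relation
in \eqref{orth} and \eqref{fix} now show that each of the $p$ terms equals
$\sum_{b\in\Fix(\sigma)}\overline{\chi_b(a)}\chi_b(a')$.
\end{proof}

\begin{proposition}\label{split}
The subcategory $\F'$ is $\sigma$-stable and integral, and the action of
$\la\sigma\ra$ on it is splitting.
\end{proposition}

\begin{proof}
It is $\sigma$-stable because $\F$ is and $\sigma$ is braided. Let
$a\in\Irr(\F')$. Then $\chi_b(a)=d_a$ for all $b\in\Fix(\sigma)$. Taking $b=o$
gives $d_a=\FP(a)$. Taking $b=\tau(\one)$ gives $\tau(d_a)=d_a$ for every Galois
automorphism $\tau$, so the algebraic integer $d_a$ lies in $\Z$. By Proposition
\ref{verlinde},
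\[
\|I(a\sigma)-d_aI(\sigma)\|^2=p\sum_{b\in\Fix(\sigma)}|\chi_b(a)-d_a|^2=0 .
\]
So $I(a\sigma)=d_aI(\sigma)$ in $K(\cZ(\PP))$, and \eqref{nu} gives
$\nu_p(a\sigma)=d_a\nu_p(\sigma)=d_a$.
\end{proof}

For $p=2$ the indicators $\nu_2^X$ also control the objects outside $\F'$. The
inequality of Theorem \ref{NS} used here goes back to the comparison of M\"obius
strip and annulus amplitudes in \cite{PSS}.

\begin{proposition}\label{dims}
If $p=2$, then $\FP(a)\le\Delta$ for every $a\in\Irr(\C)$.
\end{proposition}

\begin{proof}
Put $V=a\sigma$. The matrix $S$ is unitary and the twists are roots of unity.
So Theorem \ref{NS} and Proposition \ref{verlinde} give
\begin{equation}\label{parseval}
\sum_{X\in\Irr(\cZ(\PP))}|\nu_2^X(V)|^2=\|I(V)\|^2\ge2|\chi_o(a)|^2=2\FP(a)^2 .
\end{equation}
Suppose that $\nu_2^X(V)\ne0$. Since $V\otimes V\in\C$, we have
$X\in\cZ(\PP)_1$. The constituents $Y$ of $I(V)$ have degree $\sigma$, so
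$S_{\varepsilon\otimes X,Y}=-S_{XY}$ for them. Hence
$\nu_2^{\varepsilon\otimes X}(V)=-\nu_2^X(V)$, and
$\varepsilon\otimes X\not\cong X$.

The equivalence $\cZ(\C)\simeq\C\boxtimes\C^{\mathrm{rev}}$ \cite{Mu} commutes
with $\sigma$. By Proposition \ref{free}, $X$ is therefore one of the two
equivariant structures on $b\boxtimes b'$ for some $b,b'\in\Fix(\sigma)$, and
$F(X)=b\otimes b'$. For every object $c\in\C$ we have
\[
\la c,a\,\sigma(a)\ra=\la a^*c,\sigma(a)\ra\le
\frac{\FP(a)\FP(c)}{\FP(\sigma(a))}=\FP(c).
\]
Thus $|\nu_2^X(V)|\le\FP(b)\FP(b')$. So the left side of \eqref{parseval} is at
most $2\Delta^2$.
\end{proof}

\subsection{Splitting actions}

In this subsection $\D$ is an integral braided fusion category, possibly
degenerate, with a splitting action of $\la\sigma\ra$ by braided
autoequivalences. Here $d_a=\FP(a)$.

\begin{proposition}\label{two}
If $p=2$, then $\D$ is pointed and $\sigma(a)\cong a^*$ for all $a\in\Irr(\D)$.
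\end{proposition}

\begin{proof}
By \eqref{lower}, $1\le d_a\le\la a^*,\sigma(a)\ra\le1$.
\end{proof}

\begin{proposition}\label{three}
If $p=3$, then $\D$ is nilpotent.
\end{proposition}

\begin{proof}
Let $a\in\Irr(\D)$ and $d=d_a$. By \eqref{lower}, $\sigma^2(a)^*$ occurs at least
$d$ times in $a\,\sigma(a)$. Comparing dimensions, and then applying $\sigma$,
we obtain
\[
a\,\sigma(a)=d\,\sigma^2(a)^*,\qquad\sigma(a)\,\sigma^2(a)=d\,a^* .
\]
So $d\,aa^*=a\,\sigma(a)\,\sigma^2(a)$. This element is $\sigma$-invariant, as
$K(\D)$ is commutative. Therefore
\[
a\,(aa^*)=a\,\sigma(a)\,\sigma(a)^*=d\,\sigma^2(a)^*\sigma(a)^*=d^2a .
\]
The objects $b$ for which $b\otimes a$ is a multiple of $a$ form a fusion
subcategory $\cS_a$. We have just shown that it contains $aa^*$. For
$b\in\Irr(\cS_a)$ we have $\la b,aa^*\ra=\la ba,a\ra=d_b$. Hence $\cS_a$ is
generated by $aa^*$, and $\FP(\cS_a)=d^2$.

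Write $\vee$ for the join of fusion subcategories. If $c$ is a simple
constituent of $xy$, then $cc^*$ is contained in $(xx^*)(yy^*)$. So
$(\D_1\vee\D_2)_{\ad}=(\D_1)_{\ad}\vee(\D_2)_{\ad}$, and a join of nilpotent
subcategories of $\D$ is nilpotent.

We claim that $\cS_a$ is nilpotent, and use induction on $d$. If $d=1$, then
$\cS_a=\Vect$. If $d>1$, then $\FP(\cS_a)=d^2$ implies $d_b<d$ for all
$b\in\Irr(\cS_a)$. So $(\cS_a)_{\ad}=\bigvee_{b\in\Irr(\cS_a)}\cS_b$ is
nilpotent, and the claim follows. Finally, $\D_{\ad}=\bigvee_a\cS_a$ is
nilpotent, and hence so is $\D$.
\end{proof}

For general $p$ we have to follow the splitting property through
de-equivariantization. We do this by expressing it in terms of the center.

\begin{lemma}\label{criterion}
Let $\PP$ be an integral fusion category, faithfully graded by $\la\sigma\ra$.
Then $\nu_p(V)=d_V$ for all simple $V\in\PP_\sigma$ if and only if $\theta_Y^p=1$
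for all simple $Y\in\cZ(\PP)_\sigma$.
\end{lemma}

\begin{proof}
By \eqref{nu} and $d_{I(V)}=d_V\dim\PP$, the number $\nu_p(V)/d_V$ is an
average, with positive weights, of the roots of unity $\theta_Y^p$ over the
constituents $Y$ of $I(V)$. As $V$ runs over the simple objects of $\PP_\sigma$,
these constituents are exactly the simple objects of $\cZ(\PP)_\sigma$.
\end{proof}

\begin{lemma}\label{descent}
Let $\Rep(G)$ be a $\sigma$-stable Tannakian subcategory of the M\"uger center
of $\D$, and let $\K$ be the de-equivariantization of $\D$ by it. Then the group
$U(\K)\rtimes G$ is nilpotent, and $\K$ has a splitting action of a group of
order $p$ by braided autoequivalences.
\end{lemma}

\begin{proof}
Let $O\in\Rep(G)$ be the algebra of functions on $G$, whose automorphism group
is $G$. Then $\K$ is the category of $O$-modules in $\D$. It is an integral
braided fusion category, and $\K^G\simeq\D$ \cite[Section 4]{DGNO}. Since
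$\sigma$ restricts to a braided autoequivalence of $\Rep(G)$, the algebras
$\sigma(O)$ and $O$ are isomorphic. So the pairs $(g,\phi)$, with
$g\in\la\sigma\ra$ and $\phi:g(O)\to O$ an algebra isomorphism, form a group
$\Gamma$ with an exact sequence
\[
1\to G\to\Gamma\to\la\sigma\ra\to1 .
\]
The pair $(g,\phi)$ sends an $O$-module $M$ to $g(M)$, made into an $O$-module
by $\phi$. This is an action of $\Gamma$ on $\K$ by braided autoequivalences.
It extends the action of $G$, and the induced action of $\Gamma/G$ on
$\K^G\simeq\D$ is the given one.

Let $\PP=\K\rtimes\Gamma$, graded by $\Gamma/G=\la\sigma\ra$. For a coset
$c\in\Gamma/G$ put $A_c=\bigoplus_{\gamma\in c}\gamma\in\PP$. Then $A=A_G$ is an
algebra of trivial degree, and the $A$-bimodules of trivial degree form the
category $\K^G$ (cf.\ \cite[Proposition 3.2]{Ni}). Each $A_c$ is an invertible
$A$-bimodule. Multiplication in $\Gamma$ gives associative isomorphisms
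$A_c\otimes_AA_{c'}\cong A_{cc'}$, and conjugation by the $A_c$ is the induced
action of $\Gamma/G$ on $\K^G$. Thus the category of all $A$-bimodules in $\PP$
is $\D\rtimes\la\sigma\ra$, as a graded category.

By \cite{Sb}, $Y\mapsto Y\otimes A$ is a braided equivalence
$\cZ(\PP)\simeq\cZ(\D\rtimes\la\sigma\ra)$. It preserves degrees, and it
preserves twists because both categories are integral. Applying Lemma
\ref{criterion} on both sides, we get
\begin{equation}\label{coset}
\nu_p(x\gamma)=d_x\quad\text{for all }x\in\Irr(\K)
\text{ and all }\gamma\in\Gamma\text{ lying over }\sigma .
\end{equation}

The category $\PP$ is also faithfully graded by $U(\K)\rtimes\Gamma$, with
$x\gamma$ in degree $(\deg x,\gamma)$. By \eqref{coset},
$(x\gamma)^{\otimes p}$ contains $\one$, so $(\deg x,\gamma)^p=1$. Hence every
element of $U(\K)\rtimes\Gamma$ lying over $\sigma$ has order $p$, and Theorem
\ref{kegel} shows that $U(\K)\rtimes G$ is nilpotent. In particular, any
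$\gamma$ over $\sigma$ has order $p$, and \eqref{coset} says that the action of
$\la\gamma\ra$ on $\K$ is splitting.
\end{proof}

\begin{lemma}\label{invertible}
If $\D\ne\Vect$ is weakly group-theoretical, then $\D_{\pt}\ne\Vect$.
\end{lemma}

\begin{proof}
Suppose that $\D_{\pt}=\Vect$. By Theorem \ref{wgt}(2), there is a minimal
Tannakian subcategory $\E\ne\Vect$. Then $\E\simeq\Rep(L)$ with $L$ a nonabelian
simple group. Put $\E_i=\sigma^i(\E)$.

Assume that $\E_i\ne\E_j$. Then $\E_i\cap\E_j=\Vect$ by minimality. For simple
$x\in\E_i$ and $y\in\E_j$, we get $\la xy,xy\ra=\la x^*x,yy^*\ra=1$. So
$x\otimes y$ is simple, and the double braiding on it is a scalar
$\lambda(x,y)$. By the hexagon axioms, $\lambda(\cdot,y)$ is a tensor
automorphism of the identity functor of $\E_i$. It is thus given by a central
element of $L$, and is trivial. So $\E_i$ and $\E_j$ centralize each other.

It follows that $\bigvee_i\E_i$ is a $\sigma$-stable symmetric subcategory with
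trivial twist. Write it as $\Rep(G)$. Lemma \ref{descent}, applied to this
subcategory in place of $\D$, shows that $G$ is nilpotent. As $G\neq1$, it has a
nontrivial one-dimensional representation, contrary to $\D_{\pt}=\Vect$.
\end{proof}

\begin{proposition}\label{general}
If $\D$ is weakly group-theoretical, then it is nilpotent.
\end{proposition}

\begin{proof}
By Proposition \ref{two} we may assume that $p$ is odd. We use induction on
$\FP(\D)$. If $\D_{\ad}\ne\D$, then the $\sigma$-stable subcategory $\D_{\ad}$
is nilpotent by induction, and so is $\D$. It remains to exclude the case
$\D_{\ad}=\D\ne\Vect$.

The double braiding with an invertible object is a tensor automorphism of the
identity functor, so it is trivial on $\D_{\ad}=\D$. Hence $\D_{\pt}$ lies in
the M\"uger center of $\D$, and $\theta$ is a $\sigma$-invariant homomorphism
from the group of invertible objects to $\{\pm1\}$. For invertible $a$,
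\eqref{lower} gives $a\,\sigma(a)\cdots\sigma^{p-1}(a)=\one$. So $\theta_a^p=1$,
and $\theta_a=1$ because $p$ is odd. Thus $\D_{\pt}\simeq\Rep(G)$ is Tannakian,
and $G\ne1$ by Lemma \ref{invertible}.

Let $\K$ be the de-equivariantization of $\D$ by $\D_{\pt}$, so that
$\FP(\K)=\FP(\D)/|G|$. By Lemma \ref{descent}, Theorem \ref{wgt}(1) and
induction, $\K$ is nilpotent. Since $\D_{\ad}\ne\Vect$, the category $\D$ is not
pointed, so $\K\ne\Vect$. Therefore $U=U(\K)$ is nontrivial. The group
$U\rtimes G$ is nilpotent by Lemma \ref{descent}, so $U/[U,G]\ne1$. The action
of $G$ preserves each component of the faithful $U/[U,G]$-grading of $\K$. So
$\D\simeq\K^G$ is faithfully graded by $U/[U,G]$, which contradicts
$\D_{\ad}=\D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The index of $\F'$ is $\FP(\F)$, so (1) follows from Propositions \ref{bounded}
and \ref{split}. By Proposition \ref{split}, the previous subsection applies to
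$\D=\F'$. Then (3) and (4) are Propositions \ref{three} and \ref{general}. If
$p=2$, Proposition \ref{two} gives $\F'\subset\C_{\pt}$. So the index of
$\C_{\pt}$ is at most $f(\Delta)$, and
$\C_{\ad}=(\C_{\pt})'\subset\F''=\F$. The last assertion of (2) is Proposition
\ref{dims}.\qed

\begin{corollary}\label{finite}
Let $N>0$. Up to equivalence, only finitely many modular categories $\C$ with
$\C_{\pt}=\Vect$ admit an action as above with $p\in\{2,3\}$ and $\Delta\le N$.
\end{corollary}

\begin{proof}
A nilpotent category other than $\Vect$ has a nontrivial invertible object,
since the last nontrivial term of its adjoint sequence is pointed. So
$\F'=\Vect$ and $\FP(\C)\le f(N)$. This bounds the rank and the fusion
coefficients. A fusion ring has finitely many modular categorifications, by
Ocneanu rigidity \cite{ENO1}.
\end{proof}

\begin{remark}
One cannot replace $\Delta$ by $|\Fix(\sigma)|$ in Theorem \ref{main}. Let
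$q\equiv1\pmod3$ be prime and let $G=\Z_q\rtimes\Z_3$ be nonabelian. Let
$\sigma$ invert $\Z_q$ and fix $\Z_3$ pointwise. The simple objects of
$\cZ(\Vect_G)$ are pairs of a conjugacy class and an irreducible character of
the centralizer. Exactly nine are fixed: three for the identity class, and three
for each of the two classes of elements of order $3$. But there are simple
objects of dimension $q$, and the pointed part has index $3q^2$.
\end{remark}

\section{Fixed-point-free autoequivalences}

A tensor autoequivalence of a fusion category is \emph{fixed-point-free} if
$\one$ is the only simple object that it fixes up to isomorphism. In the next
theorem no braiding or pivotal structure is assumed.

\begin{theorem}\label{fpf}
Let $\C$ be a fusion category with a fixed-point-free tensor autoequivalence
$\sigma$ such that $\sigma^p\cong\mathrm{id}$ as tensor functors, where $p$ is
prime.\\
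(1) If $p=2$, then $\cZ(\C)$ and $\C$ are pointed.\\
(2) If $p=3$, or if $\C$ is weakly group-theoretical, then $\cZ(\C)$ and $\C$
are nilpotent.\\
In each of these cases $\C$ has a nontrivial invertible object, unless
$\C=\Vect$.
\end{theorem}

The center of $\Vect_G$ contains $\Rep(G)$, which is pointed or nilpotent
exactly when $G$ is abelian or nilpotent. So Theorem \ref{fpf} contains the
classical theorems. For $p\ge5$ it does not reprove Thompson's theorem, on which
Theorem \ref{kegel} depends.

\subsection{Passage to the center}

The integrality statement in the following lemma, and its proof, are from
\cite{Sc}.

\begin{lemma}\label{action}
The category $\C$ is integral, and $\sigma$ extends to an action of a group of
order $p$.
\end{lemma}

\begin{proof}
Let $R=\sum_{a\in\Irr(\C)}\FP(a)a$, so that $xR=\FP(x)R$ for all $x$. Let $\chi$
be a Galois conjugate of $\FP$. If $\chi\ne\FP$, then $\chi(R)=0$. But $\chi$
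and $\FP$ are $\sigma$-invariant, and the orbits other than $\{\one\}$ have size
$p$. So $\chi(R)=1+p\alpha$ for an algebraic integer $\alpha$, and this is not
zero. Thus $\C$ is integral, and $\FP(\C)\equiv1\pmod p$.

The group of tensor automorphisms of the identity functor is
$\Hom(U(\C),\mathbb{C}^\times)$. Its order divides $\FP(\C)$, so it is prime to
$p$. The obstruction to an action lies in the third cohomology of $\Z_p$ with
coefficients in this group \cite{Ga}, and therefore vanishes.
\end{proof}

The second half of the next proof is the usual count of twisted sectors by fixed
objects (cf.\ \cite{BBCW}).

\begin{proposition}\label{center}
The induced action of $\sigma$ on $\cZ(\C)$ is fixed-point-free.
\end{proposition}

\begin{proof}
Let $\PP=\C\rtimes\la\sigma\ra$ and $D=\FP(\C)$. Write $I(\sigma)=\sum_Yn_YY$,
where $Y$ runs over the simple objects of $\cZ(\PP)_\sigma$. By \eqref{FI},
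\[
\sum_Yn_Y^2=p\sum_{x\in\Irr(\C)}\la\one,x\,\sigma(x^*)\ra=p,
\qquad\sum_Yn_Yd_Y=pD .
\]
The components of a faithful grading have equal dimension, so
$\sum_Yd_Y^2=(pD)^2/p=pD^2$. Thus equality holds in the Cauchy--Schwarz
inequality, and $(n_Y)$ is proportional to $(d_Y)$. Hence all $n_Y$ are
positive, and $\cZ(\PP)_\sigma$ has at most $p$ simple objects.

Let $r_j$ be the number of simple objects of $\cZ(\PP)_{\sigma^j}$. Let $t$ be
the number of fixed points of $\varepsilon$ on $\Irr(\cZ(\PP))$, and $r$ the
number of its free orbits. Multiplication by $\varepsilon^k$ has trace $t$ for
$0<k<p$, and trace $t+pr$ for $k=0$. By Proposition \ref{modular}(1), this trace
is also $\sum_Y\chi_Y(\varepsilon^k)=\sum_jr_j\zeta^{jk}$, where
$\zeta=\omega^{\pm1}$. Fourier inversion gives $r_j=r$ for $0<j<p$.

By \eqref{twist}, all orbits of nontrivial degree are free, and there are
$(p-1)r/p$ of them. By Proposition \ref{free}, the number of free orbits of
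trivial degree is the number $m$ of $\sigma$-fixed simple objects of $\cZ(\C)$.
So $r=(p-1)r/p+m$, that is, $r=pm$. Since $r=r_1\le p$, we get $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fpf}]
By Lemma \ref{action}, $\cZ(\C)$ is an integral modular category on which
$\la\sigma\ra$ acts by braided autoequivalences preserving the spherical
structure. By Proposition \ref{center}, its subcategory $\F$ is $\Vect$, so
$\F'=\cZ(\C)$. The assertions on $\cZ(\C)$ follow from Theorems \ref{main} and
\ref{wgt}(1).

Every simple object $x\in\C$ occurs in $F(X)$ for some simple $X$, and then
$xx^*$ is contained in $F(XX^*)$. By induction, every simple object in the
$n$-th term of the adjoint sequence of $\C$ occurs in the image of the $n$-th
term for $\cZ(\C)$. So $\C$ is pointed or nilpotent whenever $\cZ(\C)$ is. The
last assertion follows as in Corollary \ref{finite}.
\end{proof}

\subsection{Vertex operator algebras}

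Let $V$ be a simple, self-dual vertex operator algebra of CFT type which is
rational and $C_2$-cofinite. Its module category $\C_V$ is modular \cite{Hu}. An
automorphism $g$ of $V$ of prime order gives an action of $\la g\ra$ on $\C_V$
by braided autoequivalences \cite{Mc}. This action preserves the twist
$e^{2\pi iL(0)}$, and hence the spherical structure. The fixed simple objects
are the $g$-stable irreducible modules, and the invertible objects are the
simple currents. Theorem \ref{main} now reads as follows.

\begin{corollary}
Let $\Delta=\sum_W\FP(W)^2$, summed over the $g$-stable irreducible $V$-modules.\\
(1) If $g$ has order $2$, then $\FP(M)\le\Delta$ for every irreducible
$V$-module $M$, and $V$ has at least $\FP(\C_V)/f(\Delta)$ simple currents.\\
(2) Suppose that $V$ is the only $g$-stable irreducible module. If $g$ has order
$2$, then all irreducible $V$-modules are simple currents. If $g$ has order $3$,
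then $\C_V$ is integral and nilpotent.
\end{corollary}

\end{document}
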